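\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp decay and asymptotic profile of the density\\ in the Euler-Poisson-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
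\maketitle

\begin{abstract}
We determine the decay rate of the density for the isothermal Euler-Poisson system coupled by drag to the incompressible Navier-Stokes equations in $\R^3$. For small integrable initial velocities, Choi, Tang and Zou bounded the density perturbation in $L^2$ by $(1+t)^{-11/4}$. We prove that the sharp rate is $(1+t)^{-13/4}$, that it is attained if and only if the total momentum is nonzero, and that the rescaled density converges to an explicit profile. These results cover all available derivatives and hold for every finite-energy global solution that is bounded in $H^3$, with no smallness or neutrality assumption. More generally, if the velocity is $O(t^{-\alpha})$ in $L^2$, then the density perturbation is $O(t^{-2\alpha-7/4})$. We give a necessary and sufficient condition for the matching lower bound, and we construct solutions attaining it for every $\alpha>0$. We also prove global existence for $H^3$ data that are small only in critical Besov norms.
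\end{abstract}

\noindent\textbf{2020 MR Subject Classification:} 35B40, 35Q35, 76N10

\tableofcontents

\section{Introduction}
We consider a charged isothermal gas moving through a viscous incompressible fluid. The two phases exchange momentum by friction and obey the Euler-Poisson-Navier-Stokes (EP-NS) system
\begin{equation}\label{EPNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (x,t)\in\R^3\times\R_+,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho=-\rho(u-v)-\rho\nabla U,\\
&-\Delta U=\rho-1,\\
&\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+\rho(u-v),\qquad \dv v=0.
\end{aligned}\right.
\end{equation}
The gas has density $\rho>0$ and velocity $u$, and it generates the potential $U$. The viscous fluid has velocity $v$ and pressure $P$. We prescribe $(\rho_0,u_0,v_0)$ at $t=0$ and require $(\rho,u,v)\to(1,0,0)$ as $|x|\to\infty$.

\paragraph{Related Literature and Objective}
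Choi and Jung derived \eqref{EPNS} from a kinetic-fluid model on the torus \cite{CJ23} and proved exponential relaxation there \cite{CJ21}. In the whole space, the closest work, and to our knowledge the best available result, is that of Choi, Tang and Zou \cite{CTZ}. They constructed global solutions for neutral data that are small in $H^3$, with $\log\rho_0$ also small in $\dot H^{-1}$. When $(u_0,v_0)$ is in addition small in $L^1$, they obtained the $L^2$ rates $t^{-3/4}$ for the velocities, $t^{-7/4}$ for their difference and $t^{-11/4}$ for the density. The linearized density decays exponentially, and for this reason a lower bound for the density was not expected \cite[Remark 2.5]{CTZ}.

More is known for neighbouring models. Without the electric field, heat-like decay was proved in \cite{CJK,HTWZ}. Critical Besov theories, with decay for data that are merely bounded in a negative Besov norm, were developed by Li and Shou \cite{LS} and by Fei, Shou and Tang \cite{FST}. For the Navier-Stokes-Poisson system \cite{W12}, and for the kinetic-fluid-Poisson system of Chen, Li and Zhong \cite{CLZ}, the charge density gains a factor $t^{-1/2}$ over the velocity. That gain is a linear effect, whereas the algebraic decay of the density in \eqref{EPNS} is produced entirely by the nonlinearity. For the Navier-Stokes equations alone, decay rates up to $t^{-5/4}$ are characterized by the initial data \cite{Wi,Sk,Br}, and the behavior at that threshold is described in \cite{FM,MS}.

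We answer two questions.
\begin{enumerate}[(i)]
\item {\bf The true rate.} How fast does the density decay for integrable initial velocities, and for which data is the rate attained?
\item {\bf The general law.} How does the decay of the density depend on that of the velocity when neither integrability nor smallness is assumed?
\end{enumerate}
For (i), the table lists the exponents $\theta$ in the bounds $O(t^{-\theta})$ for $H^3$ solutions, with $n=\log\rho$. Each entry of the last row has a matching lower bound exactly when $\int\rho_0u_0\,dx\neq0$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccccc}
 &$\|n\|_{\dot H^{-1}}$&$\|\nabla^kn\|_{L^2}$, $k\le2$&$\|\nabla^3n\|_{L^2}$&$\|n\|_{L^\infty}$&$\|\nabla^k(u-v)\|_{L^2}$\\ \hline
\cite{CTZ}&$2$&$\frac{11}4+\frac k2$&$\frac{15}4$&$\frac72$&$\frac74+\frac k2$, $k\le1$\\
this paper&$\frac{11}4$&$\frac{13}4+\frac k2$&$\frac{19}4$&$4$&$\frac74+\frac k2$, $k\le3$
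\end{tabular}
\end{center}
For (ii), we show that $\rho-1$ is given to leading order by $\sum_{i,j}\partial_iv_j\,\partial_jv_i$. A velocity exponent $\alpha$ therefore gives the density exponent $2\alpha+\frac74$, and this is optimal for every $\alpha>0$.

\paragraph{Notation}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R^3)$, and $\hat f(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}f\,dx$. A function of $\xi$ is identified with its Fourier multiplier. In particular,
\[
\Lambda=|\xi|,\qquad \la\xi\ra=(1+|\xi|^2)^{1/2},\qquad \mu=\frac{|\xi|}{\la\xi\ra},\qquad \QQ=\frac{\xi\otimes\xi}{|\xi|^2},\qquad \PP=I-\QQ .
\]
The low- and high-frequency parts of $f$ are $f^\ell=\mathbf 1_{|\xi|\le1}f$ and $f^h=f-f^\ell$. We use the norms $\|f\|_{H^r}=\|\la\xi\ra^r\hat f\|$, $\|f\|_{\dot H^r}=\|\Lambda^rf\|$, and
\[
\|f\|_{\dot B^r_{2,1}}=\sum_{j\in\mathbb Z}2^{jr}\|\hat f\|_{L^2(2^j\le|\xi|<2^{j+1})},\qquad \|f\|_A=\|\hat f\|_{L^1},\qquad \|f\|_{A^1}=\|\la\xi\ra\hat f\|_{L^1}.
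\]
The symbols $\lesssim$ and $\simeq$ denote one- and two-sided bounds with constants independent of time. We recall that $\|f\|_{W^{1,\infty}}\lesssim\|f\|_{A^1}\lesssim\|f\|_{H^3}$, and Agmon's inequality
\begin{equation}\label{agmon}
\|f\|_{L^\infty}\le\|f\|_A\lesssim\|f\|^{1/4}\|\Lambda^2f\|^{3/4}.
\end{equation}
For a divergence-free field $V$ we set
\[
\Pi[V]=\sum_{i,j}\partial_iV_j\,\partial_jV_i=\dv(V\cdot\nabla V)=\sum_{i,j}\partial_i\partial_j(V_iV_j).
\]

\paragraph{Outline of Paper}
Section \ref{sec:main} states the results. Section \ref{sec:gwp} proves a weighted energy inequality and global existence. Upper bounds are derived in Section \ref{sec:upper}, and lower bounds and profiles in Section \ref{sec:lower}. Section \ref{sec:presc} constructs solutions with any prescribed algebraic rate.

\section{Main results}\label{sec:main}
In terms of $n=\log\rho$, the system reads
\begin{equation}\label{sys}
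\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n+\dv u=0,\\
&\partial_tu+u\cdot\nabla u+\nabla n+u-v=-\nabla U,\qquad -\Delta U=e^n-1,\\
&\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+e^n(u-v),\qquad \dv v=0.
\end{aligned}\right.
\end{equation}
We fix an integer $s\ge3$ and always assume that
\begin{equation}\label{data}
(n_0,u_0,v_0)\in H^s,\qquad n_0\in\dot H^{-1},\qquad \dv v_0=0.
\end{equation}
Since $e^{n_0}-1-n_0\in L^1\cap L^2\subset\dot H^{-1}$, the second condition says that the electric energy $\|\nabla U_0\|^2$ is finite. By a \emph{bounded solution} we mean a solution of \eqref{sys}--\eqref{data} with
\[
(n,u,v)\in C([0,\infty);H^3),\qquad \sup_{t\ge0}\|(n,u,v)(t)\|_{H^3}<\infty .
\]
This supremum may be arbitrarily large. We do not claim that all large data produce bounded solutions. Our first theorem gives a sufficient condition, weaker than that of \cite[Theorem 2.1]{CTZ}.

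\begin{thm}\label{thm:gwp}
There is $\delta_0>0$ such that, if \eqref{data} holds and
\[
\|(n_0,\nabla U_0,u_0,v_0)\|_{\dot B^{1/2}_{2,1}\cap\dot B^{5/2}_{2,1}}\le\delta_0,
\]
then \eqref{sys} has a unique bounded solution. With an absolute constant $C$,
\[
\|(n,\nabla U,u,v)(t)\|_{H^3}^2+\int_0^t\|(n,\nabla U,u-v,\nabla v)\|_{H^3}^2\,d\tau\le C\|(n_0,\nabla U_0,u_0,v_0)\|_{H^3}^2 .
\]
\end{thm}

The linearized system has one slowly decaying mode. Its decay rate, computed in \cite{CTZ}, and its initial amplitude are
\begin{equation}\label{lambda}
\lambda(\xi)=\frac{2+|\xi|^2-\sqrt{4+|\xi|^4}}2,\qquad m_0=\PP(\rho_0u_0)+(1-\lambda)v_0 .
\end{equation}

\begin{thm}\label{thm:upper}
Let $(n,u,v)$ be a bounded solution, let $\alpha\ge0$, and consider the condition
\begin{equation}\label{Halpha}
\|v(t)\|=O(t^{-\alpha})\qquad\text{as }t\to\infty.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If \eqref{Halpha} holds, then for $t\ge0$ and integers $k$,
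\begin{align}
\|\Lambda^kn(t)\|&\lesssim(1+t)^{-2\alpha-\frac74-\frac k2},&&-1\le k\le s,\label{up-n}\\
\|\Lambda^ku(t)\|,\ \|\Lambda^kv(t)\|&\lesssim(1+t)^{-\alpha-\frac k2},&&0\le k\le s,\label{up-v}\\
\|\Lambda^k(u-v)(t)\|&\lesssim(1+t)^{-\alpha-1-\frac k2},&&0\le k\le s,\label{up-z}\\
\|\Lambda^k(n-\Pi[v])(t)\|+\|\Lambda^k\dv u(t)\|&\lesssim(1+t)^{-2\alpha-\frac{11}4-\frac k2},&&-1\le k\le s-1.\label{up-slave}
\end{align}
\item If $\alpha\le\frac54$, then \eqref{Halpha} holds if and only if $\|\hat m_0\|_{L^2(|\xi|\le r)}=O(r^{2\alpha})$ as $r\to0$.
\end{enumerate}
\end{thm}

The next result identifies the solutions for which these rates are exact.

\begin{thm}\label{thm:lower}
Let a bounded solution satisfy \eqref{Halpha}. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\liminf_{t\to\infty}t^{\alpha+\frac34}\|v(t)\|_{L^\infty}>0$;
\item $\liminf_{t\to\infty}t^{2\alpha+\frac74+\frac k2}\|\Lambda^kn(t)\|>0$ for some $k\in\{-1,\dots,s\}$;
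\item all the estimates \eqref{up-n}--\eqref{up-z} hold with $\simeq$ in place of $\lesssim$ for large $t$.
\end{enumerate}
If $\alpha<\frac54$, they are also equivalent to $\liminf_{t\to\infty}t^{\alpha+\frac34}\|e^{t\Delta}m_0\|_{L^\infty}>0$.
\end{thm}

We say that a bounded solution has the \emph{profile $W$ of order $\alpha$} if, as $t\to\infty$,
\begin{equation}\label{profile}
\begin{aligned}
t^{\alpha+\frac34}(u,v)(\sqrt t\,\cdot,t)&\to(W,W)&&\text{in }H^s,\\
t^{\alpha+\frac74}(u-v)(\sqrt t\,\cdot,t)&\to-\tfrac12\Delta W&&\text{in }H^s,\\
t^{2\alpha+\frac52}n(\sqrt t\,\cdot,t)&\to\Pi[W]&&\text{in }H^s\cap\dot H^{-1}.
\end{aligned}
\end{equation}
If $W\ne0$, then (a) holds, so \eqref{up-n}--\eqref{up-z} are two-sided. If $W=0$, each of these bounds improves from $O$ to $o$. Let $G(y)=(2\pi)^{-3/2}e^{-|y|^2/2}$.

\begin{thm}\label{thm:L1}
Let $(n,u,v)$ be a bounded solution with $u_0,v_0\in L^1$, and put $M=\int\rho_0u_0\,dx$.
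\begin{enumerate}[\rm(i)]
\item The solution has the profile $W=\frac12\PP(GM)$ of order $\frac34$. In particular, there are universal constants $c_k>0$ such that
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac{13}4+\frac k2}\|\Lambda^kn(t)\|=c_k|M|^2,\qquad -1\le k\le s.
\end{equation}
\item If $M=0$ and $|x|(u_0,v_0)\in L^1$, the solution has the profile $W=-\frac12\PP(\mathsf B\nabla G)$ of order $\frac54$, where
\[
\mathsf B_{ij}=\int(\rho_0u_0+v_0)_i\,x_j\,dx+\int_0^\infty\!\!\int(\rho u_iu_j+v_iv_j-\partial_iU\partial_jU)\,dx\,dt .
\]
Thus $\|\Lambda^kn(t)\|\lesssim t^{-\frac{17}4-\frac k2}$, and the matching lower bound holds if and only if $\mathsf B$ is not a multiple of the identity.
\end{enumerate}
\end{thm}

Finally, every positive exponent occurs, including those beyond $\frac54$.

\begin{thm}\label{thm:all}
For every $\alpha>0$ there are data with $n_0=0$, $v_0=0$ and $\|u_0\|_{H^s}$ arbitrarily small whose solution has a nonzero profile of order $\alpha$. Hence none of the exponents in \eqref{up-n}--\eqref{up-z} can be improved, for any $\alpha>0$.
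\end{thm}

\begin{rem}
By \eqref{a-n} below, all the decay statements for $n$ also hold for $\rho-1$. The case $k=-1$ then gives the decay of the electric field, because $\|\nabla U\|=\|\Lambda^{-1}(\rho-1)\|$.
\end{rem}

\begin{rem}
The lower bounds for the velocities in \cite[Theorem 2.2]{CTZ} assume $\inf_{|\xi|<r_0}|\hat v_0+\PP(\xi)\hat u_0|>0$. This cannot hold when $u_0,v_0\in L^1$. Indeed, $\dv v_0=0$ forces $\hat v_0(0)=0$, and $\PP(\xi)\hat u_0(\xi)\to0$ as $\xi\to0$ along a line containing the real vector $\hat u_0(0)$. Theorem \ref{thm:L1} shows that those lower bounds hold precisely when $M\ne0$.
\end{rem}

\begin{rem}
The $L^\infty$ condition in Theorem \ref{thm:lower} cannot be replaced by $\|v(t)\|\simeq t^{-\alpha}$; see Remark \ref{rem:osc}. Theorem \ref{thm:upper}(ii) is the analogue for \eqref{EPNS} of Wiegner's theorem and its converse \cite{Wi,Sk}. The condition on $\mathsf B$ is the analogue of the Miyakawa--Schonbek criterion \cite{MS}. It is satisfied whenever the angular momentum $\int x\times(\rho_0u_0+v_0)\,dx$ is nonzero.
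\end{rem}

\paragraph{Idea of Proof}
We keep the field $E=-\nabla U$ as an unknown and prove a single hypocoercive energy inequality for a large class of Fourier weights. One choice of weight gives global existence. The weights $\mu^N\la\xi\ra^s$ show that each low-frequency derivative gains $t^{-1/2}$ and that high frequencies decay faster than any power. From then on, losing derivatives does no harm.

As in \cite{CTZ}, we use the Hodge decomposition. The pair $(E,\QQ u)$ is a damped oscillator driven by the slowly varying force $\QQ(u\cdot\nabla u)$. Hence $E\approx\QQ(v\cdot\nabla v)$ and $\rho-1=\dv E\approx\Pi[v]$. The divergence accounts for the extra factor $t^{-1/2}$ over \cite{CTZ}. For the lower bound we must rule out cancellation in $\Pi[v]$, which has no sign. We do this by compactness and a virial identity: a divergence-free field in $L^2$ with $\Pi[V]=0$ is zero. For Theorem \ref{thm:all}, we prescribe the slow mode at frequency $\xi$ at time $|\xi|^{-2}$ instead of at time $0$.

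\section{Global well-posedness for the EP-NS system}\label{sec:gwp}
\subsection{Local well-posedness}
Throughout the proofs we write
\[
a=\rho-1=e^n-1,\qquad z=u-v,\qquad E=-\nabla U,\qquad Y=(n,E,u,v).
\]
Then $E=\QQ E$, $\dv E=a$ and $\QQ u=\QQ z$, and \eqref{data} gives $Y_0\in H^s$. System \eqref{sys} becomes
\begin{equation}\label{ext}
\left\{\begin{aligned}
&\partial_tn+\dv u=-u\cdot\nabla n,\\
&\partial_tE+\QQ u=-\QQ(au),\\
&\partial_tu+\nabla n-E+z=-u\cdot\nabla u,\\
&\partial_tv-\Delta v-\PP z=\PP(az-v\cdot\nabla v).
\end{aligned}\right.
\end{equation}
Conversely, \eqref{ext} propagates the constraints $E=\QQ E$, $\dv E=e^n-1$ and $\dv v=0$. It consists of a symmetric hyperbolic system, an ordinary differential equation and the Navier-Stokes equations, coupled through terms of order zero that are locally Lipschitz on $H^3$. We use the standard local theory (see \cite{Ka} and \cite[Theorem 3.1]{CTZ}): for $Y_0\in H^3$ there is a unique maximal solution $Y\in C([0,T);H^3)\cap C^1([0,T);H^1)$, and $T=\infty$ if $\|Y\|_{H^3}$ stays bounded.

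\subsection{A priori estimates}
A \emph{weight of order $L$} is a positive, locally Lipschitz function $w$ of $r=|\xi|\in(0,\infty)$ such that
\[
0\le rw'(r)\le Lw(r)\quad\text{a.e.}
\]
It is nondecreasing and satisfies $w(\kappa r)\le\kappa^Lw(r)$ for $\kappa\ge1$. For example, $\mu^N\la\xi\ra^s$ has order $N+s$. We put $\la f,g\ra_w=\la wf,wg\ra$ and $|f|_w=\|wf\|$.

\begin{lem}\label{lem:prod}
Let $w$ be a weight of order $L$. With constants depending only on $L$, and on $K$ in \eqref{comp},
\begin{align}
|fg|_w&\lesssim\|f\|_A|g|_w+\|g\|_A|f|_w,\label{prod}\\
|e^f-1-f|_w&\lesssim\|f\|_A|f|_w\qquad\text{if }\|f\|_A\le K,\label{comp}\\
\|[w,f\partial_j]g\|&\lesssim\|f\|_{A^1}|\mu g|_w+\|g\|_{A^1}|\mu f|_w.\label{comm}
\end{align}
\end{lem}
\begin{proof}
We have $w(\xi_1+\dots+\xi_l)\le l^L\sum_iw(\xi_i)$. Young's convolution inequality gives \eqref{prod} and $|f^l|_w\le l^{L+1}\|f\|_A^{l-1}|f|_w$. Summing the exponential series gives \eqref{comp}.

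The Fourier transform of the commutator is bounded by
\[
\int|w(\xi)-w(\eta)|\,|\eta|\,|\hat f(\zeta)|\,|\hat g(\eta)|\,d\eta,\qquad\zeta=\xi-\eta .
\]
If $|\zeta|\le|\eta|/2$, the bound on $w'$ gives $|w(\xi)-w(\eta)||\eta|\lesssim|\zeta|w(\eta)\le\la\zeta\ra\mu(\eta)w(\eta)$. Otherwise $|\xi|,|\eta|\le3|\zeta|$, and the same quantity is $\lesssim w(\zeta)|\eta|\lesssim\la\eta\ra\mu(\zeta)w(\zeta)$. Young's inequality yields \eqref{comm}.
\end{proof}

Define the energy and the dissipation by
\[
\cE_w=|Y|_w^2-\la u,E\ra_w,\qquad \cD_w=|n|_w^2+|E|_w^2+|z|_w^2+|\nabla v|_w^2 .
\]
Since $u=z+v$ and $\mu\le\min\{1,|\xi|\}$,
\begin{equation}\label{coer}
\tfrac12|Y|_w^2\le\cE_w\le\tfrac32|Y|_w^2,\qquad |\mu Y|_w^2\le3\cD_w .
\end{equation}

\begin{prop}\label{prop:energy}
Let $Y$ be a solution on $[0,T)$ with $\|n\|_A\le K$, and let $w$ be a weight of order $L$ with $|Y_0|_w<\infty$. Then $|Y|_w$ is locally bounded, and for $0\le t_1<t_2<T$,
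\begin{equation}\label{energy}
\cE_w(t_2)+\frac14\int_{t_1}^{t_2}\cD_w\,dt\le\cE_w(t_1)+C(K,L)\int_{t_1}^{t_2}\|Y\|_{A^1}^2\,\cE_w\,dt .
\end{equation}
\end{prop}
\begin{proof}
We may assume that $w$ is bounded, which justifies the computations below. Indeed, $w(\min\{r,R\})$ has order $L$, Gr\"onwall's lemma gives bounds independent of $R$, and we can let $R\to\infty$.

Set $\cR=\|Y\|_{A^1}|Y|_w\cD_w^{1/2}$. We have $\|a\|_A\lesssim\|n\|_A$ and, by \eqref{comp}, $|\nabla E|_w=|a|_w\lesssim|n|_w$. From \eqref{ext},
\begin{align*}
\frac12\frac d{dt}|Y|_w^2+|z|_w^2+|\nabla v|_w^2={}&\la az,v\ra_w-\la au,E\ra_w\\
&-\la u\cdot\nabla n,n\ra_w-\la u\cdot\nabla u,u\ra_w-\la v\cdot\nabla v,v\ra_w .
\end{align*}
By \eqref{prod}, $|az|_w\lesssim\|Y\|_A\cD_w^{1/2}$ and $|au|_w\lesssim\|Y\|_A|Y|_w$, so the first two terms are $O(\cR)$. The other three have the form
\[
\la f\cdot\nabla g,g\ra_w=\la[w,f\cdot\nabla]g,wg\ra-\frac12\int(\dv f)|wg|^2dx .
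\]
The commutator terms are $O(\cR)$ by \eqref{comm} and \eqref{coer}. The last integral vanishes for $f=v$ and is $O(\cR)$ for $g=n$. For $f=g=u$, we use $\dv u=\dv z$ to write
\[
\int(\dv u)|wu|^2dx=\int(\dv z)\,wz\cdot(wu+wv)\,dx-\int z\cdot\nabla|wv|^2dx=O(\cR).
\]
Therefore
\begin{equation}\label{basic}
\frac d{dt}|Y|_w^2+2|z|_w^2+2|\nabla v|_w^2\le C\cR .
\end{equation}

The second and third equations of \eqref{ext} give
\begin{equation}\label{cross}
-\frac d{dt}\la u,E\ra_w+\la n,a\ra_w+|E|_w^2=\la z,E\ra_w+|\QQ z|_w^2+\la\QQ z,au\ra_w+\la u\cdot\nabla u,E\ra_w .
\end{equation}
Here $\la n,a\ra_w=|n|_w^2+O(\cR)$ by \eqref{comp}, and $\la\QQ z,au\ra_w=O(\cR)$. Since $|\nabla E|_w\lesssim|n|_w$, we also have
\[
\la u\cdot\nabla u,E\ra_w=\la[w,u\cdot\nabla]u,wE\ra-\la wu,\,u\cdot\nabla wE+(\dv u)wE\ra=O(\cR).
\]
The remaining two terms on the right of \eqref{cross} sum to at most $\frac12|E|_w^2+\frac32|z|_w^2$. Adding \eqref{basic} and \eqref{cross}, we obtain
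\[
\frac d{dt}\cE_w+\frac12\cD_w\le C\cR\le\frac14\cD_w+C\|Y\|_{A^1}^2\cE_w. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gwp}}
We adapt the weight to the data by means of a frequency envelope, a device due to Tao \cite{Tao}. Assume $Y_0\neq0$ and set
\[
b(r)=r^{1/2}\la r\ra^2,\qquad d_j=b(2^j)\|\hat Y_0\|_{L^2(2^j\le|\xi|<2^{j+1})},\qquad\delta=\sum_jd_j\lesssim\delta_0,
\]
\[
d(r)=\sum_jd_j\min\{2^{-j}r,2^j/r\}^{1/4},\qquad w=b\,d^{-1/2}.
\]
Since $\frac12\le rb'/b\le\frac52$ and $|rd'|\le d/4$, the function $w$ is a weight of order $3$. In particular $w\le w(1)\la\xi\ra^3$, so $\cE_w$ is continuous in time. On $[2^j,2^{j+1})$ we have $d\gtrsim d_j$, and hence $\cE_w(0)\lesssim\delta$. Moreover,
\[
\int\frac{\la\xi\ra^2}{\mu^2w^2}\,d\xi=4\pi\int_0^\infty d(r)\,\frac{dr}r=32\pi\delta .
\]
The Cauchy--Schwarz inequality and \eqref{coer} give $\|Y\|_{A^1}^2\lesssim\delta\min\{\cE_w,\cD_w\}$. All these constants are absolute.

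Let $\delta_0$ be small. As long as $\cE_w\le1$, we have $\|n\|_A\le1$, and \eqref{energy} yields
\[
\cE_w(t)+\frac18\int_0^t\cD_w\,d\tau\le\cE_w(0)\le\frac12 .
\]
By continuity this holds on the whole maximal interval $[0,T)$, and therefore
\begin{equation}\label{unif}
\sup_{t<T}\|n\|_A\le1,\qquad\int_0^T\|Y\|_{A^1}^2dt\le1 .
\end{equation}
Now \eqref{energy} with the weight $\la\xi\ra^3$ and Gr\"onwall's lemma give the stated estimate. In particular $T=\infty$. \qed

\section{Large-time behavior for the EP-NS system}\label{sec:upper}
In this section and the next, $Y$ is an arbitrary bounded solution.

\subsection{Concentration at low frequencies}
\begin{prop}\label{prop:smooth}
We have $\int_0^\infty\|Y\|_{A^1}^2dt<\infty$. For $t\ge0$ and every integer $N\ge0$,
\begin{equation}\label{smooth}
\|Y(t)\|_{H^s}\le C\|Y_0\|_{H^s},\qquad \|\mu^NY(t)\|_{H^s}\le C(1+t)^{-N/2}\|Y(t/2)\|_{H^s}.
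\end{equation}
The constants depend only on $s$, $N$, and upper bounds for $\sup_t\|n\|_A$ and $\int_0^\infty\|Y\|_{A^1}^2dt$.
\end{prop}
\begin{proof}
The density is bounded above and away from zero. The energy identity for \eqref{EPNS},
\[
\frac d{dt}\int\Big(\frac{\rho|u|^2+|v|^2+|E|^2}2+\rho\log\rho-\rho+1\Big)dx+\int\rho|z|^2dx+\|\nabla v\|^2=0,
\]
shows that $\|z\|^2+\|\nabla v\|^2\in L^1(\R_+)$ and that $E$ is bounded in $L^2$. Hence $Y$ is bounded in $H^3$.

Take $w=1$ in \eqref{cross}. We have $\la n,a\ra\gtrsim\|n\|^2$, $|\la\QQ z,au\ra|\lesssim\|z\|\|n\|$, and
\[
|\la u\cdot\nabla u,E\ra|\le|\la u\cdot\nabla v,E\ra|+|\la z,u\cdot\nabla E+(\dv u)E\ra|\lesssim(\|\nabla v\|+\|z\|)(\|E\|+\|n\|).
\]
Young's inequality and integration in time give $\cD_1\in L^1(\R_+)$.

Next let $w=\la\xi\ra^3$. The function $\la\xi\ra/(\mu w)$ is square integrable. Splitting the integral that defines $\|Y\|_{A^1}$ at a large radius therefore gives
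\[
\|Y\|_{A^1}^2\le C_\varepsilon\cD_1+\varepsilon\cD_w\qquad\text{for every }\varepsilon>0.
\]
Since $\cE_w$ is bounded, for small $\varepsilon$ the term $\varepsilon\cD_w$ can be absorbed in \eqref{energy}. Thus $\cD_w$ is integrable on $\R_+$, and so is $\|Y\|_{A^1}^2$.

For any weight with $|Y_0|_w<\infty$, Gr\"onwall's lemma and \eqref{coer} now give
\[
|Y(t_2)|_w^2+\int_{t_1}^{t_2}|Y|_{\mu w}^2\,dt\le C|Y(t_1)|_w^2 .
\]
This proves the first bound in \eqref{smooth}, and the second when $t\le1$ or $N=0$. Applying it to $\mu w$ and then to $w$, we get
\[
(t_2-t_1)|Y(t_2)|_{\mu w}^2\le C\int_{t_1}^{t_2}|Y|_{\mu w}^2\,dt\le C|Y(t_1)|_w^2 .
\]
To finish, divide $[t/2,t]$ into $N$ equal intervals and use this inequality successively with $w=\mu^j\la\xi\ra^s$, $j=0,\dots,N-1$.
\end{proof}

For $\gamma\ge0$ and $r\in\R$, let $\cS_r^\gamma$ be the class of functions $f(x,t)$ such that
\[
\|\mu^Nf(t)\|_{H^r}\le C_N(1+t)^{-\gamma-N/2}\qquad\text{for all $t\ge0$ and all integers }N\ge0,
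\]
and let $\cS^\gamma=\bigcup_r\cS^\gamma_r$. If $f\in\cS_r^\gamma$, then $\|\Lambda^kf\|\lesssim(1+t)^{-\gamma-k/2}$ for integers $0\le k\le r$. Proposition \ref{prop:smooth} shows that $Y\in\cS_s^0$.

\begin{lem}\label{lem:rules}
The following rules hold.
\begin{enumerate}[\rm(i)]
\item Bounded multipliers preserve $\cS^\gamma_r$. Moreover, $\nabla\cS_r^\gamma\subset\cS_{r-1}^{\gamma+1/2}$ and $\mu^2\cS_r^\gamma\subset\cS_r^{\gamma+1}$.
\item If $f\in\cS^0_r$, then $f^h\in\cS_r^\gamma$ for every $\gamma$. If $f\in\cS^\gamma$, then $f^\ell\in\cS^\gamma_r$ for every $r$. Hence $\cS^\gamma\cap\cS_r^0=\cS_r^\gamma$.
\item Let $r\ge2$ and $f\in\cS_r^\gamma$. Multiplication by $f$ maps $\cS_r^{\gamma'}$ into $\cS_r^{\gamma+\gamma'+3/4}$ and $\cS_0^{\gamma'}$ into $\cS_0^{\gamma+\gamma'+3/4}$. Moreover, $e^f-1-f\in\cS_r^{2\gamma+3/4}$.
\item If $f_0\in L^2$, $g\in\cS^\gamma$ and
$|\hat f(t)|\lesssim\la\xi\ra\big(e^{-t/2}|\hat f_0|+\int_0^te^{-(t-\tau)/2}|\hat g(\tau)|\,d\tau\big)$,
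then $f\in\cS^\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $|\xi|=\mu\la\xi\ra$. Part (ii) holds because $\mu\simeq1$ for $|\xi|\ge1$ and $\la\xi\ra\simeq1$ for $|\xi|\le1$. For (iii), \eqref{agmon} gives $\|\mu^Nf\|_A\lesssim(1+t)^{-\gamma-3/4-N/2}$. We then apply \eqref{prod} and \eqref{comp} with $w=\mu^N\la\xi\ra^r$. For $g\in\cS_0^{\gamma'}$ we use instead
\[
\|\mu^N(fg)\|\lesssim\|\mu^Nf\|_A\|g\|+\|f\|_A\|\mu^Ng\|,
\]
which is proved in the same way as \eqref{prod}. Part (iv) follows from Minkowski's inequality and $\int_0^te^{-(t-\tau)/2}(1+\tau)^{-\theta}d\tau\lesssim(1+t)^{-\theta}$.
\end{proof}

By (iii), $a\in\cS_s^0$, and so $E\in\cS_{s+1}^0$. By (ii), whenever one of $n,a,u,v,z,\QQ u$ belongs to $\cS^\gamma$, it belongs to $\cS_s^\gamma$. The same is true for $E$ with $s+1$ in place of $s$. We use this without further comment.

\subsection{The damped modes}
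\begin{prop}\label{prop:damped}
Suppose that $Y\in\cS_s^\gamma$. Put $\beta=2\gamma+\frac54$ and $F=\QQ(v\cdot\nabla v)$. Then
\begin{gather}
E\in\cS^\beta,\qquad a,n\in\cS^{\beta+1/2},\qquad z\in\cS^{\gamma+1},\label{first}\\
E-F,\ \QQ u\in\cS^{\beta+1},\qquad z+\tfrac12\Delta v\in\cS^{\gamma+2},\label{second}\\
\|\Lambda^k(a-n)\|\lesssim(1+t)^{-\beta-\frac32-\frac k2},\qquad-1\le k\le s.\label{a-n}
\end{gather}
\end{prop}
\begin{proof}
We use Lemma \ref{lem:rules} throughout. Note that $\beta\ge\gamma+1$.

\emph{Step 1: the field and the density.} Let $q=\QQ u$. Since $\nabla a=\Delta E$, system \eqref{ext} gives
\begin{equation}\label{osc}
\left\{\begin{aligned}
&\partial_tE+q=-\QQ(au),\\
&\partial_tq+q-(1-\Delta)E=\nabla(a-n)-\QQ(u\cdot\nabla u).
\end{aligned}\right.
\end{equation}
The homogeneous system has the characteristic roots $-\frac12\pm i(\frac34+|\xi|^2)^{1/2}$, and its solution matrix is $O(\la\xi\ra e^{-t/2})$. By rule (iv), a solution with $L^2$ data belongs to any class $\cS^\theta$ that contains the right-hand sides.

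We have $a=\dv E\in\cS_s^{\gamma+1/2}$ and $a-n\in\cS_s^{2\gamma+3/4}$. Hence $au$, $\nabla(a-n)$ and $u\cdot\nabla u$ lie in $\cS^\beta$. It follows that $E,q\in\cS^\beta$ and $a\in\cS^{\beta+1/2}$.

If $n\in\cS_s^\theta$, then $n=a-(a-n)$ lies in $\cS_s^{\min\{\beta+1/2,\,2\theta+3/4\}}$. After finitely many steps we obtain $n\in\cS_s^{\beta+1/2}$ and $a-n\in\cS_s^{2\beta+7/4}$. This gives \eqref{a-n} for $k\ge0$. For $k=-1$ we use
\[
\|a-n\|_{\dot H^{-1}}\lesssim\|a-n\|_{L^1\cap L^2}\lesssim\|n\|_{H^2}^2\lesssim(1+t)^{-2\beta-1}.
\]

\emph{Step 2: the relative velocity.} The last two equations of \eqref{ext} give
\begin{equation}\label{Pz}
(\partial_t+2)\PP z=-\Delta v-\PP(z\cdot\nabla u+v\cdot\nabla z+az).
\end{equation}
The right-hand side lies in $\cS^{\gamma+1}$. Hence $z=\PP z+q\in\cS^{\gamma+1}$, which completes \eqref{first}. The equation for $v$ then shows that $\partial_tv\in\cS_0^{\gamma+1}$.

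\emph{Step 3: the leading terms.} The pair $(E-F,q)$ solves \eqref{osc} with the right-hand sides replaced by
\[
-\QQ(au)-\partial_tF\qquad\text{and}\qquad\nabla(a-n)-\QQ(z\cdot\nabla u+v\cdot\nabla z)-\Delta F .
\]
Here $F\in\cS^\beta$ and $\partial_tF=\QQ\dv(\partial_tv\otimes v+v\otimes\partial_tv)$. By Steps 1 and 2, every term in the display lies in $\cS^{\beta+1}$. Hence $E-F,q\in\cS^{\beta+1}$. Finally, \eqref{Pz} gives
\[
(\partial_t+2)(\PP z+\tfrac12\Delta v)=\tfrac12\Delta\partial_tv-\PP(z\cdot\nabla u+v\cdot\nabla z+az)\in\cS^{\gamma+2}.
\]
Since also $q\in\cS^{\gamma+2}$, we obtain \eqref{second}.
\end{proof}

\begin{cor}\label{cor:boot}
If $\|v(t)\|=O(t^{-\alpha})$, then $Y\in\cS_s^\alpha$.
\end{cor}
\begin{proof}
Suppose that $Y\in\cS_s^\gamma$, which is true for $\gamma=0$, and let $\gamma'=\min\{\alpha,\gamma+1\}$. By \eqref{first} and rule (ii),
\[
\|Y\|_{H^s}\lesssim\|v\|+\|(n,E,z)\|+\|Y^h\|_{H^s}\lesssim(1+t)^{-\gamma'} .
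\]
By \eqref{smooth}, $Y\in\cS_s^{\gamma'}$. We reach $\alpha$ in finitely many steps.
\end{proof}

\subsection{The slow mode}
The function $\lambda$ in \eqref{lambda} equals $2|\xi|^2/(2+|\xi|^2+\sqrt{4+|\xi|^4})$. It satisfies
\begin{equation}\label{lam}
\lambda^2-(2+|\xi|^2)\lambda+|\xi|^2=0,\qquad\tfrac12\mu^2\le\lambda\le\mu^2,\qquad\lambda=\tfrac12|\xi|^2+O(|\xi|^4).
\end{equation}
Let $p=\PP(\rho u)$. Since $E$ is a gradient,
\begin{equation}\label{maxwell}
(\dv E)E=\dv(E\otimes E)-\tfrac12\nabla|E|^2 .
\end{equation}
Using this and $\PP(\rho z)=p-v-\PP(av)$, we deduce from \eqref{EPNS} that
\begin{align*}
\partial_tp+p-v&=\PP(av)-\PP\dv(\rho u\otimes u-E\otimes E),\\
\partial_tv-\Delta v+v-p&=-\PP(av)-\PP\dv(v\otimes v).
\end{align*}
Set $m=p+(1-\lambda)v$ and $\cT=\rho u\otimes u+v\otimes v-E\otimes E$. The first identity in \eqref{lam} gives $\partial_tm+\lambda m=\cN$, that is,
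\begin{equation}\label{slow}
m(t)=e^{-t\lambda}m_0+\int_0^te^{-(t-\tau)\lambda}\cN(\tau)\,d\tau,\qquad\cN=-\PP\dv\cT+\lambda\PP\big(av+\dv(v\otimes v)\big).
\end{equation}
Since $\lambda\le\min\{1,|\xi|\}$, we have
\begin{equation}\label{Npoint}
|\hat\cN(\xi,t)|\lesssim|\xi|\,\|Y(t)\|^2 .
\end{equation}
Note also that $m-2v=\PP(z+au)-\lambda v$. If $Y\in\cS_s^\gamma$, then Lemma \ref{lem:rules} and \eqref{first} give
\begin{equation}\label{NL2}
\|\cN(t)\|\lesssim(1+t)^{-2\gamma-\frac54},\qquad\|(m-2v)(t)\|\lesssim(1+t)^{-\gamma-1}.
\end{equation}

\begin{lem}\label{lem:slow}
If $Y\in\cS^\gamma_s$, then $\|2v(t)-e^{-t\lambda}m_0\|\lesssim t^{-\min\{\gamma+\frac14,\frac54\}}$ for $t\ge1$.
\end{lem}
\begin{proof}
By \eqref{NL2}, the part of the integral in \eqref{slow} over $[t/2,t]$ is $O(t^{-2\gamma-1/4})$ in $L^2$. Over $[0,t/2]$, the frequencies $|\xi|\ge1$ contribute $O(te^{-t/8})$. By \eqref{Npoint}, the frequencies $|\xi|\le1$ contribute at most
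\[
C\big\||\xi|e^{-t|\xi|^2/8}\big\|_{L^2_\xi}\int_0^{t/2}\|Y\|^2d\tau\lesssim t^{-\frac54}\int_0^{t}(1+\tau)^{-2\gamma}d\tau\lesssim t^{-\min\{\gamma+\frac14,\frac54\}} .
\]
The second bound in \eqref{NL2} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Assume \eqref{Halpha}. Corollary \ref{cor:boot} gives $Y\in\cS_s^\alpha$, and hence \eqref{up-v}. Apply Proposition \ref{prop:damped} with $\gamma=\alpha$. Since $\|\Lambda^{-1}a\|=\|E\|$, the bounds \eqref{up-n} and \eqref{up-z} follow from \eqref{first} and \eqref{a-n}. The functions $a-\Pi[v]=\dv(E-F)$ and $\dv u$ belong to $\cS^{\beta+3/2}\cap\cS_{s-1}^0$, and their $\dot H^{-1}$ norms are $\|E-F\|$ and $\|\QQ u\|$. Together with \eqref{second} and \eqref{a-n}, this proves \eqref{up-slave}.

For (ii), we first note that for $f\in L^2$ and any $\alpha\ge0$,
\begin{equation}\label{char}
\|e^{-t\lambda}f\|=O(t^{-\alpha})\quad\Longleftrightarrow\quad\|\hat f\|_{L^2(|\xi|\le r)}=O(r^{2\alpha}).
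\end{equation}
The forward implication holds because $e^{-t\lambda}\ge e^{-1}$ for $|\xi|\le t^{-1/2}$. The converse follows from $e^{-t\lambda}\le e^{-t/4}+e^{-t|\xi|^2/4}$ and
\[
\|e^{t\Delta/4}f\|^2=\int_0^\infty tr\,e^{-tr^2/2}\|\hat f\|^2_{L^2(|\xi|\le r)}\,dr\lesssim t^{-2\alpha}.
\]
Let $\alpha\le\frac54$. If \eqref{Halpha} holds, Lemma \ref{lem:slow} with $\gamma=\alpha$ gives $\|e^{-t\lambda}m_0\|=O(t^{-\alpha})$. Conversely, assume this bound. If $Y\in\cS_s^\gamma$, then Lemma \ref{lem:slow} and Corollary \ref{cor:boot} give $Y\in\cS_s^{\min\{\alpha,\gamma+1/4\}}$. Starting from $\gamma=0$, we reach $\alpha$ in finitely many steps. \qed

\section{Optimal temporal decay estimates for the EP-NS system}\label{Sec5}\label{sec:lower}
The following lemma rules out cancellation in $\Pi$. The virial identity at the end of its proof is familiar from Liouville theorems involving the pressure; see Chae \cite{Ch}.

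\begin{lem}\label{lem:rigid}
Let $(V^j)$ be a sequence of real divergence-free fields that is bounded in $H^N$ for every $N$, and let $k\ge-1$ be an integer. Then
\[
\|\Lambda^k\Pi[V^j]\|\to0\quad\Longleftrightarrow\quad\|V^j\|_{L^\infty}\to0 .
\]
\end{lem}
\begin{proof}
The Moser product inequality gives $\|\Lambda^k\Pi[V]\|\le\|\Lambda^{k+2}(V\otimes V)\|\lesssim\|V\|_{L^\infty}\|V\|_{H^{k+2}}$. This proves the implication from right to left.

Suppose that $\|\Lambda^k\Pi[V^j]\|\to0$ but $\|V^j\|_{L^\infty}\not\to0$. After translating each field and passing to a subsequence, we may assume that $|V^j(0)|\ge\varepsilon>0$ and that $V^j\to V$ weakly in $L^2$ and in $C^2_{\rm loc}$. Then $V\in L^2$ is divergence-free and $V(0)\ne0$.

The functions $\Pi[V^j]$ are bounded in $L^2$ and converge locally uniformly to $\Pi[V]$, hence also weakly in $L^2$. Testing against functions with Fourier transform in $C_c^\infty(\R^3\setminus\{0\})$ shows that $\Pi[V]=0$. Choose $\chi\in C_c^\infty$ equal to $|y|^2/2$ near the origin. By dominated convergence,
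\[
0=\int\Pi[V]\,R^2\chi(y/R)\,dy=\sum_{i,l}\int V_iV_l\,(\partial_i\partial_l\chi)(y/R)\,dy\longrightarrow\|V\|^2\qquad(R\to\infty).
\]
This contradicts $V(0)\ne0$.
\end{proof}

Assume \eqref{Halpha}. For $t\ge1$ define the rescaled functions
\begin{gather*}
V^{[t]}=t^{\alpha+\frac34}v^\ell(\sqrt t\,\cdot,t),\qquad(u^{[t]},v^{[t]})=t^{\alpha+\frac34}(u,v)(\sqrt t\,\cdot,t),\\
z^{[t]}=t^{\alpha+\frac74}z(\sqrt t\,\cdot,t),\qquad n^{[t]}=t^{2\alpha+\frac52}n(\sqrt t\,\cdot,t).
\end{gather*}

\begin{lem}\label{lem:resc}
The family $(V^{[t]})_{t\ge1}$ is bounded in every $H^N$, and
\begin{equation}\label{resc}
\begin{aligned}
&\|n^{[t]}-\Pi[V^{[t]}]\|_{H^s\cap\dot H^{-1}}+\|z^{[t]}+\tfrac12\Delta V^{[t]}\|_{H^s}\\
&\qquad+\|u^{[t]}-V^{[t]}\|_{H^s}+\|v^{[t]}-V^{[t]}\|_{H^s}\lesssim t^{-1}.
\end{aligned}
\end{equation}
If $t^{\alpha-\frac34}\hat m(\xi/\sqrt t,t)\to2\hat W(\xi)$ in $L^2_{\rm loc}(\R^3)$, then the solution has the profile $W$ of order $\alpha$.
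\end{lem}
\begin{proof}
We use the scaling identity $\|\Lambda^k[f(\sqrt t\,\cdot)]\|=t^{k/2-3/4}\|\Lambda^kf\|$. Since $v^\ell\in\cS_N^\alpha$ for every $N$, the family is bounded. Since $v^h\in\cS_s^\theta$ for every $\theta$, we may replace $v$ by $v^\ell$ in $F$ and in $\Delta v$ in \eqref{second}. Lemma \ref{lem:rules}(ii) then gives
\[
E-\QQ(v^\ell\cdot\nabla v^\ell)\in\cS_{s+1}^{2\alpha+9/4},\qquad z+\tfrac12\Delta v^\ell\in\cS_s^{\alpha+2},\qquad u-v^\ell,\ v-v^\ell\in\cS_s^{\alpha+1}.
\]
Taking the divergence of the first function, using \eqref{a-n} and rescaling, we obtain \eqref{resc}.

By \eqref{NL2},
\[
\big\|2\widehat{V^{[t]}}-t^{\alpha-\frac34}\hat m(\cdot/\sqrt t,t)\big\|=t^\alpha\|2v^\ell-m\|\lesssim t^{-1}.
\]
Under the last hypothesis, therefore, $\widehat{V^{[t]}}\to\hat W$ in $L^2_{\rm loc}$. The uniform bounds upgrade this to $V^{[t]}\to W$ in every $H^N$, and \eqref{profile} follows from \eqref{resc}.
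\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
By \eqref{resc}, condition (a) says that $\liminf\|V^{[t]}\|_{L^\infty}>0$, and the inequality in (b) says that $\liminf\|\Lambda^k\Pi[V^{[t]}]\|>0$. Lemma \ref{lem:rigid}, applied along sequences $t_j\to\infty$, shows that these are equivalent for each $k$.

Assume (a). For $k\ge0$ and $0<\kappa<1$, splitting $\|\hat V\|_{L^1}$ at $|\xi|=\kappa$ and $|\xi|=1/\kappa$ gives
\[
\|V\|_{L^\infty}\le C\kappa^{1/2}\|V\|_{H^2}+C_{\kappa,k}\|\Lambda^kV\| .
\]
Hence $\liminf\|\Lambda^kV^{[t]}\|>0$ for every $k\ge0$. By \eqref{resc}, the lower bounds for $u$, $v$ and $z$ follow. This proves (c), and (c) clearly implies (b).

Finally, let $\alpha<\frac54$. By \eqref{lam},
\[
|e^{-t\lambda}-e^{-t|\xi|^2/2}|\lesssim t^{-1}e^{-t|\xi|^2/8}+e^{-t/4}.
\]
The proof of Theorem \ref{thm:upper}(ii) shows that $\|e^{t\Delta}m_0\|=O(t^{-\alpha})$. With Lemma \ref{lem:slow}, the function $f=2v-e^{t\Delta/2}m_0$ thus satisfies $\|f\|=o(t^{-\alpha})$ and $\|\Lambda^2f\|=O(t^{-\alpha-1})$. By \eqref{agmon}, $\|f\|_{L^\infty}=o(t^{-\alpha-3/4})$, which proves the last assertion. \qed

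\subsection{Proof of Theorem \ref{thm:L1}}
Let $g=\rho_0u_0+v_0\in L^1$. Since $\hat v_0$ is continuous and $\xi\cdot\hat v_0=0$, we have $\hat v_0(0)=0$, and so $\int g\,dx=M$. The function
\[
\hat m_0=\PP(\xi)\hat g-\lambda\hat v_0
\]
is bounded. By Theorem \ref{thm:upper}(ii) and Corollary \ref{cor:boot}, $Y\in\cS_s^{3/4}$. In particular, $\|Y\|^2$ is integrable in time.

For fixed $\xi\ne0$ and $\tau$, as $t\to\infty$,
\[
(t-\tau)\lambda(\xi/\sqrt t)\to\tfrac12|\xi|^2,\qquad\sqrt t\,\hat\cN(\xi/\sqrt t,\tau)\to-i(2\pi)^{-\frac32}\PP(\xi)\Big(\int\cT(x,\tau)\,dx\Big)\xi .
\]
Denote by $J$ the integral term in \eqref{slow}. By \eqref{Npoint} and dominated convergence,
\begin{equation}\label{J}
\sqrt t\,|\hat J(\xi/\sqrt t,t)|\lesssim|\xi|,\qquad\sqrt t\,\hat J(\xi/\sqrt t,t)\to-i\hat G(\xi)\,\PP(\xi)\Big(\int_0^\infty\!\!\int\cT\,dx\,d\tau\Big)\xi ,
\end{equation}
where $\hat G(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$.

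(i) By \eqref{slow} and \eqref{J}, $\hat m(\xi/\sqrt t,t)\to\hat G(\xi)\PP(\xi)M$ pointwise, with a uniform bound on bounded sets. Lemma \ref{lem:resc} gives the profile $W=\frac12\PP(GM)$. By homogeneity and rotation invariance, \eqref{limit} holds with $c_k=\frac14\|\Lambda^k\Pi[\PP(Ge_1)]\|$. Lemma \ref{lem:rigid}, applied to a constant sequence, shows that $c_k>0$.

(ii) In this case $\hat g(\xi)=-i(2\pi)^{-3/2}\int g(x)\,(x\cdot\xi)\,dx+o(|\xi|)$ as $\xi\to0$, and $|\hat m_0|\lesssim|\xi|$. Hence \eqref{Halpha} holds with $\alpha=\frac54$. By \eqref{slow} and \eqref{J},
\[
\sqrt t\,\hat m(\xi/\sqrt t,t)\to-i\hat G(\xi)\,\PP(\xi)\mathsf B\xi
\]
pointwise, with a uniform bound on bounded sets. Lemma \ref{lem:resc} gives the profile $W=-\frac12\PP(\mathsf B\nabla G)$. It vanishes if and only if every $\xi\neq0$ is an eigenvector of $\mathsf B$, that is, if and only if $\mathsf B$ is a multiple of the identity. \qed

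\section{Solutions with a prescribed decay rate}\label{sec:presc}
By \eqref{J}, the nonlinearity can create a term of size $t^{-5/4}$ in the velocity, however fast the linear evolution decays. To reach larger exponents we must cancel it through the choice of data. We use a frequency-by-frequency version of the Lyapunov--Perron method. For the related use of invariant manifolds for the Navier-Stokes equations, see Gallay and Wayne \cite{GW}.

Let $X$ be the closed subspace of $L^2$ consisting of the real divergence-free fields with Fourier support in $\{|\xi|\le1\}$.

\begin{prop}\label{prop:presc}
For every sufficiently small $\delta>0$ and every $\phi\in X$ with $\|\phi\|\le\delta$, there is $\psi\in X$ with $\|\psi\|\le2\delta$ such that the data $(n_0,u_0,v_0)=(0,\psi,0)$ generate a bounded solution with the following property. If $\|e^{-t\lambda}\phi\|=O(t^{-\alpha})$ for some $\alpha\ge0$, then \eqref{Halpha} holds and
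\begin{equation}\label{scat}
\|m(t)-e^{-t\lambda}\phi\|=O(t^{-2\alpha-\frac14}).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: stability.} For $\psi\in X$ with $\|\psi\|\le2\delta$, Theorem \ref{thm:gwp} provides a bounded solution $Y$ with data $(0,\psi,0)$, and $m_0=\psi$. By \eqref{unif}, \eqref{smooth} with $s=3$, and \eqref{agmon}, we have with absolute constants
\begin{equation}\label{smallsol}
\|Y\|_{H^3}\lesssim\delta,\qquad\|Y\|_{L^\infty}\lesssim\delta(1+t)^{-\frac34},\qquad\|\nabla Y\|_{L^\infty}\lesssim\delta(1+t)^{-\frac54}.
\end{equation}
Let $Y'$ correspond to a second such datum $\psi'$, and denote differences by a tilde. Then $\tilde Y$ solves \eqref{ext} with the four right-hand sides
\begin{gather*}
-u\cdot\nabla\tilde n-\tilde u\cdot\nabla n',\qquad-\QQ(\tilde au+a'\tilde u),\\
-u\cdot\nabla\tilde u-\tilde u\cdot\nabla u',\qquad\PP(\tilde az+a'\tilde z-v\cdot\nabla\tilde v-\tilde v\cdot\nabla v').
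\end{gather*}
Since $a'=\dv E'$, the $L^2$ energy estimate gives
\[
\frac12\frac d{dt}\|\tilde Y\|^2+\|\nabla\tilde v\|^2\le C\|\nabla(Y,Y')\|_{L^\infty}\|\tilde Y\|^2+|\la\tilde au,\tilde E\ra|+|\la\tilde az,\tilde v\ra| .
\]
Now use $\tilde a=\dv\tilde E$. As in the modulated energy method \cite{Bre}, identity \eqref{maxwell} for $\tilde E$ gives $|\la\tilde au,\tilde E\ra|\lesssim\|\nabla u\|_{L^\infty}\|\tilde E\|^2$. Also,
\[
|\la\tilde az,\tilde v\ra|=|\la\tilde E,\nabla(z\cdot\tilde v)\ra|\le\|\nabla\tilde v\|^2+C\big(\|\nabla z\|_{L^\infty}+\|z\|_{L^\infty}^2\big)\|\tilde Y\|^2 .
\]
By \eqref{smallsol}, all the coefficients of $\|\tilde Y\|^2$ are integrable in time. Hence $\sup_t\|\tilde Y\|\lesssim\|\psi-\psi'\|$. Estimating the products in \eqref{slow} in $L^1$, as for \eqref{Npoint}, we deduce
\begin{equation}\label{Ndiff}
|(\hat\cN-\hat\cN')(\xi,t)|\le C\delta\,|\xi|\,\|\psi-\psi'\| .
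\end{equation}

\emph{Step 2: the fixed point.} Define $\Gamma\psi$ by
\[
\widehat{\Gamma\psi}(\xi)=\hat\phi(\xi)-\mathbf 1_{|\xi|\le1}\int_0^{|\xi|^{-2}}e^{\tau\lambda(\xi)}\hat\cN(\xi,\tau)\,d\tau .
\]
This field is real and divergence-free, and $\Gamma0=\phi$. In the integral, $e^{\tau\lambda}\le e$. By \eqref{Ndiff},
\[
\|\Gamma\psi-\Gamma\psi'\|\le C\delta\,\big\||\xi|^{-1}\big\|_{L^2(|\xi|\le1)}\|\psi-\psi'\|\le\tfrac12\|\psi-\psi'\|
\]
for small $\delta$. Thus $\Gamma$ is a contraction of the closed ball of radius $2\delta$ in $X$. For its fixed point $\psi$, formula \eqref{slow} becomes
\begin{equation}\label{LP}
\hat m(\xi,t)=e^{-t\lambda}\hat\phi(\xi)+\int_{|\xi|^{-2}}^te^{-(t-\tau)\lambda}\hat\cN(\xi,\tau)\,d\tau,\qquad|\xi|\le1,
\end{equation}
where the integral is oriented.

\emph{Step 3: decay.} Suppose that $Y\in\cS_s^\gamma$, and let $t\ge2$. We split the integral in \eqref{LP} into three parts.
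\begin{itemize}
\item The part $t<\tau\le|\xi|^{-2}$ is present only if $|\xi|<t^{-1/2}$. By \eqref{Npoint}, it is bounded there by $Ct^{-2\gamma}|\xi|^{-1}$.
\item The part with $t/2\le\tau\le t$ has $L^2$ norm at most $\int_{t/2}^t\|\cN\|\,d\tau$, which we estimate by \eqref{NL2}.
\item The part $|\xi|^{-2}\le\tau<t/2$ is bounded by $Ct|\xi|^{1+4\gamma}e^{-t|\xi|^2/8}$, again by \eqref{Npoint}.
\end{itemize}
Each part is $O(t^{-2\gamma-1/4})$ in $L^2$. Moreover, $m\in\cS_0^0$, so $\|m^h\|$ decays faster than any power. Therefore
\[
\|m(t)-e^{-t\lambda}\phi\|\lesssim t^{-2\gamma-\frac14}.
\]
By \eqref{NL2} and Corollary \ref{cor:boot}, $Y\in\cS_s^{\min\{\alpha,\gamma+1/4\}}$. Starting from $\gamma=0$, we reach $\gamma=\alpha$ in finitely many steps. This gives \eqref{Halpha} and \eqref{scat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $\alpha>0$ and, for small $\varepsilon>0$, define
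\[
\hat\phi(\xi)=\varepsilon\,|\xi|^{2\alpha-\frac32}\,\mathbf 1_{|\xi|\le1}\,\PP(\xi)e_1 .
\]
This function is real and even, and $\|\hat\phi\|_{L^2(|\xi|\le r)}=C_\alpha\varepsilon r^{2\alpha}$ for $r\le1$. Hence $\phi\in X$, and $\|e^{-t\lambda}\phi\|=O(t^{-\alpha})$ by \eqref{char}. Proposition \ref{prop:presc} with $\delta=\|\phi\|$ gives a solution that satisfies \eqref{Halpha} and $\|u_0\|_{H^s}\lesssim\varepsilon$. By \eqref{scat}, \eqref{lam} and dominated convergence,
\[
t^{\alpha-\frac34}\hat m(\xi/\sqrt t,t)\to\varepsilon|\xi|^{2\alpha-\frac32}e^{-|\xi|^2/2}\,\PP(\xi)e_1=:2\hat W(\xi)\qquad\text{in }L^2 .
\]
By Lemma \ref{lem:resc}, the solution has the nonzero profile $W$ of order $\alpha$. Theorem \ref{thm:lower} then shows that \eqref{up-n}--\eqref{up-z} are two-sided. \qed

\begin{rem}\label{rem:osc}
Multiply $\hat\phi$ by $\cos(|\xi|^{-2})$ in this construction. Then $\widehat{V^{[t]}}-\hat W\cos(t|\xi|^{-2})$ tends to zero in $L^2$, and also in $L^1$ by the uniform $H^N$ bounds. The Riemann--Lebesgue lemma gives $\|V^{[t]}\|^2\to\frac12\|W\|^2$. On the other hand, $\|V^{[t]}\|_{L^\infty}\to0$. Indeed, $\hat W$ is small in $L^1$ outside a large compact annulus. On the annulus, van der Corput's lemma in the radial variable applies to the phases $y\cdot\xi\pm t|\xi|^{-2}$ and gives $O(t^{-1/2})$, uniformly in $y$. By Lemmas \ref{lem:rigid} and \ref{lem:resc}, this solution satisfies $\|v(t)\|\simeq t^{-\alpha}$ but $\|n(t)\|=o(t^{-2\alpha-7/4})$.
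\end{rem}

\end{document}
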